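\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{prob}[equation]{Problem}
\newtheorem{obs}[equation]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\title{Plain Flag Algebras Are Never Exact for the\\ Beat the Average Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_n(c)$ be the supremum of $\Pro(X_1+\cdots+X_n<cX_0)$ over independent and identically distributed non-negative random variables. The value $S_3(2)$ of the \emph{Beat the Average game} was recently determined by Zaytsev and Bellec, with a flag algebra certificate that records auxiliary ratios between sample points. Tomar asked whether a \emph{plain} certificate, which records no auxiliary information, can reach the exact value on sufficiently many points. We prove that it cannot. More generally, for $n\geq2$, an exact plain certificate for $S_n(c)$ exists if and only if $c\leq1$ or $c\geq n$. We also show that, whichever linear comparisons are recorded, an exact certificate for $S_3(2)$ exists either on four points or not at all. Finally, we prove that $S_3(c)<S_3(2)$ for all $c<2$, which rules out a plateau whose existence was left open by Zaytsev and Bellec.
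\end{abstract}

\section{Introduction}

Many extremal problems ask how often a small random sample can display a prescribed pattern. Razborov's method of flag algebras~\cite{Razborov07} attacks such problems with a sequence of semidefinite programs, one for each sample size, whose values decrease to the answer. In favourable cases the answer is reached after finitely many steps. Hatami and Norine~\cite{HatamiNorine11} showed that this does not always happen for graph densities, and Blekherman, Raymond, Singh and Thomas~\cite{BRST20} found very simple valid inequalities with no proof by sums of squares. For any particular problem, however, it can be hard to tell whether a tiny remaining gap would be closed by a larger computation.

We settle this question for a family of problems in probability. A \emph{law} is a Borel probability measure on $[0,\infty)$. For an integer $n\geq2$, a real number $c>0$ and a law $\mu$, let
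\[P_c(\mu):=\Pro(X_1+\cdots+X_n<cX_0)\qquad\text{and}\qquad S_n(c):=\sup_\mu P_c(\mu),\]
where $X_0,\dots,X_n$ are independent with law $\mu$. The case $n=3$, $c=2$ is the \emph{Beat the Average game} of Bellec and Fritz~\cite{BellecFritz}, which also appears as Problem~6.39 in~\cite{GGTW}. A construction with infinitely many scales, due to Bellec and Fritz and optimized by Yu (see~\cite{ZaytsevBellec}), shows that $S_3(2)$ is at least
\begin{equation}\label{eq:C}
C:=\max_{0<p<1}\frac{p(2-p)}{1+p+p^2+p^3}=0.4006953723\ldots.
\end{equation}
Bellec and Fritz proved that $S_3(2)<0.417$ and conjectured that $S_3(2)=C$.

The natural way to apply flag algebras here is to record, for a sample of $N$ points, their order and which instances of the inequality $x_1+\cdots+x_n<cx_0$ hold among them. We call the resulting certificates \emph{plain}, and we call a certificate \emph{exact} if the bound that it proves is $S_n(c)$. Precise definitions are in Section~\ref{sec:prelim}. Using plain certificates, Zaytsev and Bellec~\cite{ZaytsevBellec} bounded $S_3(2)$ by $0.4025452$ with six points and by $0.4007545$ with seven. Tomar~\cite{Tomar} obtained $0.40069634$ with nine points, which is within $10^{-6}$ of $C$, and asked whether the exact value is reached at some finite sample size.

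Zaytsev and Bellec proved the conjecture in a different way. They also recorded whether the ratio of two sample points exceeds $7/6$, $3/2$ or $2$, and found an exact certificate on four points. They note that Tomar's question remains open for plain certificates. Our main result answers it, together with its analogue for every $n$ and $c$.

\begin{thm}\label{th:main}
Let $n\geq2$ and $c>0$. There is an exact plain certificate for $S_n(c)$, on some number of points, if and only if $c\leq1$ or $c\geq n$. In particular, there is none for the Beat the Average game.
\end{thm}

The value of $S_n(c)$ is unknown for most pairs with $1<c<n$, and the proof does not require it. Our second result shows that, in the Beat the Average game, extra sample points can never make up for missing information.

\begin{thm}\label{th:four}
Fix any finite family of homogeneous linear comparisons to be recorded in addition to the plain ones. If there is an exact certificate for $S_3(2)$ on some number of points, then there is one on four points.
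\end{thm}

This is a special case of Theorem~\ref{th:collapse}, which applies whenever $S_n(c)$ is approached by a recursive construction.

Zaytsev and Bellec also studied $S_2$ and $S_3$ as functions of $c$. They found that these functions resemble staircases, with several intervals of constancy, or \emph{plateaus}, separated by jumps. They left open whether $S_3$ has a plateau immediately to the left of $2$. The structural lemma behind Theorem~\ref{th:main} shows that it does not.

\begin{thm}\label{th:plateau}
If $m$ and $n$ are integers with $2\leq m\leq n$, then $S_n(c)<S_n(m)$ for every $c<m$.
\end{thm}

Since $P_c(\mu)$ increases to $P_m(\mu)$ as $c$ increases to $m$, the function $S_n$ is continuous from the left. It therefore takes infinitely many values in every left neighbourhood of each of $2,\dots,n$.

Two earlier ideas are used in the proofs. One is to insert a law at a much smaller scale below another law. This comes from the construction in~\cite{BellecFritz}, and substitutions are also used in~\cite{ZaytsevBellec} to constrain near-optimal laws. The other is the classical fact that the lowest-order part of a sum of squares is again a sum of squares, which was applied to graph densities in~\cite{BRST20}.

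Section~\ref{sec:prelim} sets up the semidefinite programs and shows how to repair an almost feasible solution. Theorems~\ref{th:main}, \ref{th:four} and~\ref{th:plateau} are proved in Sections~\ref{sec:main}, \ref{sec:four} and~\ref{sec:plateau}, respectively, and Section~\ref{sec:concl} lists some open problems. None of our arguments uses a computer. The computer-assisted equality $S_3(2)=C$ from~\cite{ZaytsevBellec} is needed only to deduce Theorem~\ref{th:four} from Theorem~\ref{th:collapse}.

\section{Sample Patterns and Flag Algebra Basics}\label{sec:prelim}

Fix $n\geq2$ and $c>0$. An entry of a tuple $x\in[0,\infty)^{n+1}$ is a \emph{winner} if $c$ times that entry exceeds the sum of the others. Let $w(x)$ be the number of winners divided by $n+1$. By symmetry, $P_c(\mu)=\int w\,d\mu^{n+1}$.

\begin{obs}\label{obs:winners}
A tuple has at most $\lceil c\rceil$ winners. If it has at least two, then its largest entry is less than $c$ times its second largest entry.
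\end{obs}

\begin{proof}
Suppose that there are $k\geq1$ winners and that the smallest is $x_i$. Then $(k-1)x_i<cx_i$, and so $k\leq\lceil c\rceil$. If $k\geq2$, then the sum of the entries other than $x_i$ is at least the largest entry, while $x_i$ is at most the second largest.
\end{proof}

The inequality $x_1+\cdots+x_n<cx_0$ defines an open set. By Fatou's lemma, if random vectors $X^t$ converge almost surely to $X$, then the lower limit of the probability that $X^t$ satisfies it is at least the probability that $X$ does. As in~\cite{ZaytsevBellec}, adding a small independent uniform variable to each coordinate shows that $S_n(c)$ is the supremum over \emph{atomless} laws. The next lemma collects some elementary values and bounds.

\begin{lem}\label{lem:values}
We have $S_n(c)=\frac1{n+1}$ for $c\leq1$ and $S_n(c)>\frac1{n+1}$ for $c>1$. Moreover, $S_n(n)=\frac n{n+1}$ and $S_n(c)=1$ for $c>n$.
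\end{lem}

\begin{proof}
The upper bounds follow from Observation~\ref{obs:winners}. Take the uniform law on $\{L,L^2,\dots,L^K\}$ with $L$ large in terms of $n$ and $c$. A maximum that is attained only once is a winner, so letting $K\to\infty$ gives $S_n(c)\geq1/(n+1)$. If $c>1$, then a maximum that is attained exactly twice gives two winners. This happens with probability at least
\[\sum_{k=1}^KK^{-2}\left(\frac{k-1}K\right)^{n-1}=\frac{1+o(1)}{nK},\]
whereas the maximum is attained three or more times with probability $O(K^{-2})$. So the expected number of winners exceeds $1$ for large $K$.

For $c=n$, take the uniform law on $\{1-(n+1)^{-k}:1\leq k\leq K\}$. When the sampled entries are distinct, all but the smallest are winners. For $c>n$, take a point mass at $1$.
\end{proof}

We now describe the flag algebra method, in a form equivalent to that of~\cite{ZaytsevBellec} with all flags allowed. A \emph{family of comparisons} is a finite set $\cF$ of linear forms $a_1x_1+\cdots+a_kx_k$, with all $a_i\neq0$ and with $k$ depending on the form, which contains
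\[x_1-x_2\qquad\text{and}\qquad x_1+\cdots+x_n-cx_{n+1}.\]
The \emph{plain} family consists of these two forms alone. A ratio cutoff at $q$ corresponds to the form $x_1-qx_2$.

A vector $x\in(0,\infty)^k$ is \emph{generic} if no form in $\cF$ vanishes when coordinates of $x$ with distinct indices are substituted into it. The list of the signs of all these values is the \emph{pattern} of $x$. Let $\cP_k$ be the finite set of patterns of generic vectors of length $k$. We identify functions on $\cP_k$ with functions of a generic vector that depend only on its pattern. An independent sample from an atomless law is almost surely generic.

\begin{defn}
A \emph{flag function} of \emph{shape} $(r,m)$ is a real function $f(u;v)$ on $\cP_{r+m}$, where $u$ consists of $r$ \emph{roots} and $v$ of $m$ further points, which is symmetric in the coordinates of $v$. Its largest absolute value is denoted by $\|f\|$. For an atomless law $\mu$, let
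\[f^\mu(u):=\int f(u;v)\,d\mu^m(v).\]
\end{defn}

Fix $N\geq n+1$, and regard $w$ as a function of the first $n+1$ coordinates of a vector of length $N$. Call $f$ \emph{admissible} if $r+2m\leq N$. In that case, fix disjoint sets $R,A,B\subseteq[N]:=\{1,\dots,N\}$ of sizes $r,m,m$ and put
\[f^{\square}(x):=f(x_R;x_A)\,f(x_R;x_B).\]
The method rests on the inequality
\begin{equation}\label{eq:square}
\int f^\square\,d\mu^N=\int(f^\mu)^2\,d\mu^r\geq0.
\end{equation}

\begin{defn}
An \emph{$N$-point certificate} for the bound $b$ is a finite list $f_1,\dots,f_s$ of admissible flag functions such that, for every generic $x\in(0,\infty)^N$, the average of $w+f_1^\square+\cdots+f_s^\square$ over the $N!$ rearrangements of $x$ is at most $b$. It is \emph{exact} if $b=S_n(c)$, and \emph{plain} if $\cF$ is the plain family.
\end{defn}

By \eqref{eq:square}, such a certificate proves that $S_n(c)\leq b$. Certificates are usually written with positive semidefinite matrices indexed by flags. Splitting each matrix into terms of rank one gives the form above. To show that no certificate exists, we use the dual objects.

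\begin{defn}
A \emph{weighting} is a function $\pi:\cP_N\to\mathbb R$ that has sum $1$ and is invariant under permuting the coordinates. Write $\pi(g):=\sum_{P\in\cP_N}\pi(P)g(P)$. A weighting is a \emph{pseudo-law} if $\pi(f^\square)\geq0$ for every admissible $f$. Let $U_N$ be the supremum of $\pi(w)$ over all pseudo-laws.
\end{defn}

Flag functions of shape $(N,0)$ show that a pseudo-law is non-negative on every pattern. The distribution of the pattern under $\mu^N$ is a pseudo-law for every atomless $\mu$. Hence
\begin{equation}\label{eq:trivial}
S_n(c)\leq U_N\leq\max w\leq1.
\end{equation}

\begin{lem}\label{lem:nonzero}
For every non-zero flag function $f$ of any shape $(r,m)$, there is an atomless law $\mu$ with $\int(f^\mu)^2\,d\mu^r>0$.
\end{lem}

\begin{proof}
The case $r=m=0$ is trivial. Otherwise, choose a generic $(u,v)$ with $f(u;v)\neq0$, and choose intervals around its coordinates such that the pattern is constant on their product. Let $\alpha_1,\dots,\alpha_r,\beta_1,\dots,\beta_m$ be the uniform laws on these intervals. For $s\in(0,\infty)^m$, put $\lambda_s:=\sum_i\alpha_i+\sum_js_j\beta_j$. The integral of $f$ against $\alpha_1\times\cdots\times\alpha_r\times\lambda_s^m$ is a polynomial in $s$, in which $s_1\cdots s_m$ has coefficient $m!f(u;v)$. It is therefore non-zero for some $s$, and the normalization of $\lambda_s$ is the required law.
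\end{proof}

\begin{lem}\label{lem:repair}
Fix $\cF$ and $N\geq n+1$.
\begin{enumerate}[(a)]
\item There is an $N$-point certificate for the bound $b$ if and only if $b\geq U_N$.
\item There is $\kappa>0$ with the following property. If $\varepsilon\geq0$ and $\pi$ is a weighting with $\pi(f^\square)\geq-\varepsilon$ for all admissible $f$ with $\|f\|=1$, then $U_N\geq\pi(w)-\varepsilon/\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
For each admissible shape, \eqref{eq:square} defines positive semidefinite quadratic forms in $f$, one for each atomless $\mu$. By Lemma~\ref{lem:nonzero}, their kernels have trivial intersection. As the dimension is finite, finitely many of the kernels already have trivial intersection. Averaging over the corresponding laws, for all admissible shapes, gives a pseudo-law $\pi_0$ and $\kappa>0$ with $\pi_0(f^\square)\geq\kappa\|f\|^2$ for every admissible $f$.

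The semidefinite program defining $U_N$ is thus strictly feasible, and it is bounded by \eqref{eq:trivial}. For such a program, the dual has the same value and attains it~\cite[Section~3]{VandenbergheBoyd96}. An optimal dual solution is a certificate for the bound $U_N$. Conversely, a certificate for $b$ gives $\pi(w)\leq\pi(w+\sum_if_i^\square)\leq b$ for every pseudo-law $\pi$. This proves (a).

For (b), put $\theta:=\varepsilon/\kappa$. Then $(\pi+\theta\pi_0)/(1+\theta)$ is a pseudo-law. Since $\pi_0(w)\geq0$, we get $\pi(w)\leq(1+\theta)U_N\leq U_N+\theta$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

Throughout this section, $\cF$ is the plain family. The substance of Theorem~\ref{th:main} is the following strict inequality.

\begin{thm}\label{th:gap}
If $1<c<n$, then $U_N>S_n(c)$ for every $N\geq n+1$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{th:main}]
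If $1<c<n$, apply Theorem~\ref{th:gap} and Lemma~\ref{lem:repair}(a). If $c\leq1$ or $c\geq n$, then $w\leq S_n(c)$ everywhere by Observation~\ref{obs:winners} and Lemma~\ref{lem:values}. So the empty list is an exact certificate.
\end{proof}

For the rest of the section, fix $1<c<n$ and write $S:=S_n(c)$. The plan is to find, in a near-optimal law, a range of very small values that typical sample points cannot tell apart. Within this range, we exchange a few tuples having at most one winner for tuples having at least two. A flag function can hardly notice the exchange unless it sees all $n+1$ of the points, and this will keep the weighting almost feasible.

\subsection{Near-optimal laws have many scales}

For an atomless law $\mu$ and $0<\delta<1$, let $Q_\mu(\delta)$ be the least $x$ with $\mu([0,x])=\delta$. Note that $Q_\mu(\delta)>0$.

\begin{lem}\label{lem:step}
Let $0<\delta<1$ and $\delta':=\delta^{n+1}/(n+1)^2$. If $\mu$ is atomless and $P_c(\mu)>S-\delta'$, then $Q_\mu(\delta')<\frac cn\,Q_\mu(\delta)$.
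\end{lem}

\begin{proof}
Put $q:=Q_\mu(\delta)$ and suppose that $Q_\mu(\delta')\geq cq/n$. Let $X_0,\dots,X_n$ be independent with law $\mu$. If $X_1+\cdots+X_n<cX_0$ and $X_0\leq q$, then one of $X_1,\dots,X_n$ is less than $cq/n$, which has probability at most $n\delta'$. So the event
\[E:=\{X_1+\cdots+X_n<cX_0\text{ and }X_0>q\}\]
has probability at least $P_c(\mu)-n\delta'$.

Let $Y_0,\dots,Y_n$ be a further independent sample from an arbitrary law $\nu$. For $t>0$, put $X_i^t:=X_i$ if $X_i>q$, and $X_i^t:=tY_i$ otherwise. These variables are independent and identically distributed. Almost surely on $E$, we have $X_0^t=X_0$ and $X_i^t\leq X_i$ for all $i$ once $t$ is small enough, and then $X_1^t+\cdots+X_n^t<cX_0^t$. The same inequality holds when every $X_i$ is at most $q$ and $Y_1+\cdots+Y_n<cY_0$. This event is disjoint from $E$. Letting $t\to0$ gives
\[S\geq P_c(\mu)-n\delta'+\delta^{n+1}P_c(\nu).\]
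By Lemma~\ref{lem:values}, we may choose $\nu$ with $P_c(\nu)\geq1/(n+1)$. Then $S\geq P_c(\mu)+\delta'$, a contradiction.
\end{proof}

Since $c/n<1$, repeated application of the lemma gives the following.

\begin{cor}\label{cor:scales}
For all $0<\delta<1$ and $L\geq1$, there is $\delta^*=\delta^*(\delta,L)\in(0,\delta/2]$ such that every atomless law $\mu$ with $P_c(\mu)>S-\delta^*$ satisfies $L\,Q_\mu(\delta^*)<Q_\mu(\delta)$.
\end{cor}

\subsection{A window that other points cannot see}

\begin{defn}
Let $0<a<b$. A vector $z$ is \emph{blind} to $[a,b]$ if all of its entries exceed $cb$ and
\[cz_i-\sum_{j\in J}z_j\notin[a,nb]\qquad\text{whenever $i\notin J$ and $|J|\leq n-1$}.\]
\end{defn}

Every subvector of a blind vector is blind.

\begin{lem}\label{lem:blind}
Let $z$ be blind to $[a,b]$, let $k\leq n$, and let $x,y\in[a,b]^k$ have their entries in the same relative order. If $(x,z)$ and $(y,z)$ are generic, then they have the same pattern.
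\end{lem}

\begin{proof}
Every entry of $z$ exceeds $b$, so the two vectors are ordered in the same way. An instance of the additive inequality involves $n+1$ distinct coordinates, and hence at least one from $z$. If all of them are from $z$, there is nothing to prove. If the coordinate on the right is not from $z$, then the right side is at most $cb$ and the left side exceeds $cb$, so the inequality fails for both vectors.

In the remaining case, the inequality compares a sum of between $1$ and $n$ numbers from $[a,b]$ with a number $cz_i-\sum_{j\in J}z_j$, where $|J|\leq n-1$. The sum lies in $[a,nb]$ and the other number does not. The outcome is therefore the same for $x$ and $y$.
\end{proof}

Since $c>1$, the tuple $(1,1,0,\dots,0)$ has two winners. Fix a nearby generic tuple $y^*\in(0,1]^{n+1}$ with at least two winners, and let $\zeta$ be its smallest entry.

\begin{lem}\label{lem:window}
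For all $N\geq n+1$ and $0<\gamma<1$, there is $\delta>0$ such that, for every atomless law $\mu$ with $P_c(\mu)>S-\delta$, there are $0<a<b$ satisfying the following.
\begin{enumerate}[(a)]
\item A vector with distribution $\mu^N$ is blind to $[a,b]$ with probability at least $1-\gamma$.
\item The set $T$ of tuples in $[a,b]^{n+1}$ with at most one winner satisfies $\mu^{n+1}(T)\geq\delta^{n+1}$.
\item The tuple $by^*$ lies in $[a,b]^{n+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $L:=\max\{n,1/\zeta\}$, $\delta_0:=\gamma/(N2^N)$ and $M:=\lceil n/\delta_0\rceil$. Define $\delta_{j+1}:=\delta^*(\delta_j,L)$ and $\delta:=\delta_{4M}$. Given $\mu$, write $q_j:=Q_\mu(\delta_j)$. By Corollary~\ref{cor:scales},
\[Lq_{j+1}<q_j\quad\text{and}\quad\mu\bigl((q_{j+1},q_j]\bigr)=\delta_j-\delta_{j+1}\geq\delta\qquad(0\leq j<4M).\]
For $0\leq i<M$, let $a_i:=q_{4i+4}$ and $b_i:=q_{4i+1}$. The interval $[a_i,nb_i]$ lies in $[q_{4i+4},q_{4i})$, so these $M$ intervals are disjoint. For $X_0,\dots,X_{n-1}$ independent with law $\mu$, there is therefore an index $i$ with
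\[\sum_{k=0}^{n-1}\Pro\bigl(cX_0-X_1-\cdots-X_k\in[a_i,nb_i]\bigr)\leq\frac nM\leq\delta_0.\]
Take $a:=a_i$ and $b:=b_i$. As $cb<q_0$, we also have $\mu([0,cb])\leq\delta_0$. Blindness of a vector of length $N$ consists of at most $N2^N$ conditions, each of which fails with probability at most $\delta_0$. This proves (a).

Consider a tuple with one entry in $(q_{4i+2},q_{4i+1}]$ and $n$ entries in $(q_{4i+4},q_{4i+3}]$. Its largest entry is more than $L>c$ times its second largest, so it belongs to $T$ by Observation~\ref{obs:winners}. This proves (b). Finally, (c) holds because $a<b/L\leq\zeta b$.
\end{proof}

\subsection{The perturbation}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
Fix $N$ and let $\kappa$ be as in Lemma~\ref{lem:repair}. Put
\[g:=\frac1{(n+1)\binom N{n+1}},\qquad\gamma:=\frac{g}{2(1+3/\kappa)}.\]
Let $\delta$ be given by Lemma~\ref{lem:window}, and put $K:=\delta^{-(n+1)}$ and $\eta:=\gamma/K$. None of these constants depends on a choice of law. We may therefore take an atomless $\mu$ with
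\begin{equation}\label{eq:near}
P_c(\mu)>S-\min\{\delta,\eta g/2\}.
\end{equation}
Let $a$, $b$ and $T$ be as in Lemma~\ref{lem:window}.

Let $X$ have distribution $\mu^{n+1}$ conditioned on $T$, and let $Y$ be the rearrangement of $by^*$ whose entries are in the same relative order as those of $X$. Both $X$ and $Y$ are exchangeable. Independently, let $Z$ have distribution $\mu^{N-n-1}$. For a set $I\subseteq[N]$ of size $n+1$, let $X^I$ be the vector with $X$ in the positions $I$ and $Z$ in the other positions, and define $Y^I$ in the same way, using the same $Z$. Both vectors are almost surely generic. We shall use two properties of this coupling.
\begin{enumerate}[(i)]
\item The distribution of $X^I$ is at most $K\mu^N$.
\item The vector $Z$ is blind to $[a,b]$ with probability at least $1-\gamma$. When it is, $X^I$ and $Y^I$ have the same pattern on every set of positions that does not contain $I$.
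\end{enumerate}
These follow from Lemmas~\ref{lem:blind} and~\ref{lem:window}. Define a weighting $\pi$ by
\[\pi(h):=\int h\,d\mu^N+\eta\binom N{n+1}^{-1}\sum_I\E\bigl[h(Y^I)-h(X^I)\bigr]\]
for every function $h$ on $\cP_N$.

We first estimate the objective. For $I=[n+1]$, we have $w(Y^I)-w(X^I)\geq1/(n+1)$. For every other $I$, property (ii) gives $\E[w(Y^I)-w(X^I)]\geq-\gamma$. Hence
\begin{equation}\label{eq:objective}
\pi(w)\geq P_c(\mu)+\eta(g-\gamma).
\end{equation}

Now let $f$ be admissible with $\|f\|=1$, and put $q:=\int f^\square\,d\mu^N$. By (i), \eqref{eq:square} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:roots}
\E\bigl|f^\mu(X^I_R)\bigr|\leq\sqrt{Kq}.
\end{equation}
We claim that, for every $I$,
\begin{equation}\label{eq:claim}
\E\bigl[f^\square(Y^I)-f^\square(X^I)\bigr]\geq-2\sqrt{Kq}-2\gamma.
\end{equation}
By the symmetry between $A$ and $B$, there are three cases to consider.

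\smallskip
\textsc{Case 1}: \emph{$I$ is contained in neither $R\cup A$ nor $R\cup B$.} By (ii), each of the two factors of $f^\square$ has the same value at $X^I$ as at $Y^I$ whenever $Z$ is blind. So the left side of \eqref{eq:claim} is at least $-2\gamma$.

\smallskip
\textsc{Case 2}: \emph{$I\subseteq R$.} The coordinates in $A\cup B$ are independent samples from $\mu$, and are independent of those in $R$. Thus
\[\E f^\square(Y^I)=\E\bigl[f^\mu(Y^I_R)^2\bigr]\geq0\quad\text{and}\quad\E f^\square(X^I)=\E\bigl[f^\mu(X^I_R)^2\bigr]\leq\sqrt{Kq},\]
where we used $|f^\mu|\leq1$ and \eqref{eq:roots}.

\smallskip
\textsc{Case 3}: \emph{$I\subseteq R\cup A$ and $I\not\subseteq R$.} Integrating over the coordinates in $B$ and bounding the other factor by $1$, we get
\[\bigl|\E f^\square(X^I)\bigr|\leq\E\bigl|f^\mu(X^I_R)\bigr|\quad\text{and}\quad\bigl|\E f^\square(Y^I)\bigr|\leq\E\bigl|f^\mu(Y^I_R)\bigr|.\]
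The set $R\cup B$ does not contain $I$, so (ii) gives
\[\E\bigl|f^\mu(Y^I_R)-f^\mu(X^I_R)\bigr|\leq\E\bigl|f(Y^I_R;Y^I_B)-f(X^I_R;X^I_B)\bigr|\leq2\gamma.\]
Together with \eqref{eq:roots}, this proves \eqref{eq:claim}.

\smallskip
It follows that
\[\pi(f^\square)\geq q-2\eta\sqrt{Kq}-2\eta\gamma\geq-\eta^2K-2\eta\gamma=-3\eta\gamma.\]
By Lemma~\ref{lem:repair}(b), \eqref{eq:objective} and \eqref{eq:near}, we conclude that
\[U_N\geq P_c(\mu)+\eta\left(g-\gamma-\frac{3\gamma}\kappa\right)=P_c(\mu)+\frac{\eta g}2>S.\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{th:four}}\label{sec:four}

In this section, $\cF$ is an arbitrary family of comparisons. Write $S:=S_n(c)$ and $d:=n+1$. For a law $\lambda$ on $(0,\infty)$ and $0<p<1$, let $\lambda_{[p]}$ be the law of a variable that is $0$ with probability $p$ and is otherwise drawn from $\lambda$. Put
\[G(p):=\sup_\lambda P_c(\lambda_{[p]}).\]
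By the noise argument of Section~\ref{sec:prelim}, it is enough to consider atomless $\lambda$.

\begin{defn}
The pair $(n,c)$ is \emph{recursive} if $G(p)\geq(1-p^d)S$ for some $0<p<1$.
\end{defn}

Informally, $S$ is then approached by repeating one construction on smaller and smaller scales, with a fraction $p$ of the mass passed down at each step.

\begin{thm}\label{th:collapse}
If $(n,c)$ is recursive and $U_{n+1}>S$, then $U_N>S$ for every $N\geq n+1$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{th:four}]
By Theorem~\ref{th:collapse} and Lemma~\ref{lem:repair}(a), it suffices to check that $(3,2)$ is recursive. We use the construction of~\cite{BellecFritz}. Let $\lambda$ be uniform on $\{1-3^{-k}:1\leq k\leq K\}$, sample from $\lambda_{[p]}$, and suppose that $X_0\neq0$. If at most one of $X_1,X_2,X_3$ is non-zero, then $X_1+X_2+X_3<2X_0$. If exactly two are non-zero, then the inequality holds with probability tending to $2/3$ as $K\to\infty$, as in Lemma~\ref{lem:values}. Hence
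\[G(p)\geq(1-p)\bigl(p^3+3p^2(1-p)+2p(1-p)^2\bigr)=(1-p^4)\,\frac{p(2-p)}{1+p+p^2+p^3}.\]
Now take the maximizer $p$ in \eqref{eq:C}, and use the theorem of Zaytsev and Bellec~\cite{ZaytsevBellec} that $S_3(2)=C$.
\end{proof}

We first show that the mass left at zero can be made as small as we like.

\begin{lem}\label{lem:iterate}
If $(n,c)$ is recursive, then $G(\delta)\geq(1-\delta^d)S$ for arbitrarily small $\delta>0$.
\end{lem}

\begin{proof}
Take laws $\lambda$ and $\lambda'$ on $(0,\infty)$, and replace the atom at zero of $\lambda_{[p]}$ by a copy of $\lambda'_{[q]}$ scaled by a factor $t$. The resulting law has mass $pq$ at zero. As $t\to0$, the lower limit of its value is at least $P_c(\lambda_{[p]})+p^dP_c(\lambda'_{[q]})$. The first term comes from Fatou's lemma, and the second from the tuples that were previously all zero. Therefore $G(pq)\geq G(p)+p^dG(q)$. If $p$ is as in the definition of a recursive pair, then induction gives $G(p^i)\geq(1-p^{id})S$ for all $i\geq1$.
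\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:collapse}]
Let $\psi$ be a pseudo-law on $d$ points with $\psi(w)>S$. By Lemma~\ref{lem:nonzero} with $r=0$, no non-zero symmetric function on $\cP_d$ has mean zero under $\nu^d$ for every atomless $\nu$. So the pattern distributions of these product measures span the symmetric functions on $\cP_d$. In particular, there are atomless laws $\nu_1,\dots,\nu_s$ and real numbers $\alpha_1,\dots,\alpha_s$ with sum $1$ such that
\[\psi(h)=\sum_j\alpha_j\int h\,d\nu_j^d\]
for every function $h$ on $\cP_d$. Put $\beta_j:=(1-\varepsilon)\alpha_j+\varepsilon/s$, where $\varepsilon\in(0,1)$ is small enough that
\[V:=\sum_j\beta_jP_c(\nu_j)>S.\]
From now on, implied constants may depend on $N$ and on these data, but on nothing else.

Take a small $\delta$ as in Lemma~\ref{lem:iterate}, and an atomless $\lambda$ with $P_c(\lambda_{[\delta]})\geq(1-\delta^d)S-\delta^{d+1}$. For each $j$, sample $N$ points independently as follows. With probability $1-\delta$, a point is \emph{high} and is drawn from $\lambda$. Otherwise it is \emph{low}, and equals $t$ times a point drawn from $\nu_j$. Let $t\to0$. Any form that involves a high point almost surely ends up with the sign of its high part, and the pattern of the low points does not depend on $t$. So the pattern distribution converges to a limit $\pi_j$. The limiting pattern is determined by which points are low, by their pattern, and by the values of the high points.

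We have $\pi_j(w)=P_c(\lambda_{[\delta]})+\delta^dP_c(\nu_j)$. Thus the weighting $\pi:=\sum_j\beta_j\pi_j$ satisfies
\begin{equation}\label{eq:gain}
\pi(w)\geq S+\delta^d(V-S)-\delta^{d+1}.
\end{equation}

Let $f$ be admissible of shape $(r,m)$, with $\|f\|=1$. We show that $\pi(f^\square)\geq-O(\delta^{d+1})$. Condition on which roots are low and on the values of the high roots. The distribution of this information does not depend on $j$. Suppose that there are $k$ low roots, with unscaled values $u$. Splitting according to the number $\ell$ of low points among the other $m$, we can write the conditional mean of $f$ given the roots as
\[\sum_{\ell=0}^m\delta^\ell g_\ell^{\nu_j}(u).\]
Here $g_\ell$ is a flag function of shape $(k,\ell)$, obtained by integrating out the high non-roots and multiplying by $\binom m\ell(1-\delta)^{m-\ell}$. It does not depend on $j$, and $\|g_\ell\|\leq\binom m\ell$. There are at most $2^N$ choices for the set of low roots, and a given set of size $k$ has probability at most $\delta^k$. It is therefore enough to prove that
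\begin{equation}\label{eq:block}
\delta^k\sum_j\beta_j\int\Bigl(\sum_{\ell=0}^m\delta^\ell g_\ell^{\nu_j}\Bigr)^2d\nu_j^k\geq-O(\delta^{d+1}).
\end{equation}

This is clear if $k>d$. Otherwise, let $\ell_0:=\lfloor(d-k)/2\rfloor$. After adding unused variables and symmetrizing, the terms with $\ell\leq\ell_0$ sum to $g^{\nu_j}$ for a single flag function $g$ of shape $(k,\ell_0)$. The sum of the other terms has absolute value at most $\rho:=2^N\delta^{\ell_0+1}$. Let $a_j$ be the norm of $g^{\nu_j}$ in $L^2(\nu_j^k)$. Since $k+2\ell_0\leq d$, we have
\[\sum_j\alpha_ja_j^2=\psi(g^\square)\geq0.\]
Consequently, the sum over $j$ in \eqref{eq:block} is at least
\[\sum_j\Bigl(\frac\varepsilon s\,a_j^2-2|\beta_j|a_j\rho-|\beta_j|\rho^2\Bigr)\geq-\sum_j\Bigl(\frac{s\beta_j^2}\varepsilon+|\beta_j|\Bigr)\rho^2.\]
As $k+2\ell_0+2\geq d+1$, this proves \eqref{eq:block}.

Lemma~\ref{lem:repair}(b) and \eqref{eq:gain} now give $U_N\geq S+\delta^d(V-S)-O(\delta^{d+1})$, which exceeds $S$ when $\delta$ is small enough.
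\end{proof}

\section{Proof of Theorem~\ref{th:plateau}}\label{sec:plateau}

We round a near-optimal law for the coefficient $c$ to a geometric grid. With the coefficient $m$, the rounding loses no winners and creates some new ones. Corollary~\ref{cor:scales} keeps the gain bounded away from zero.

\begin{proof}[Proof of Theorem~\ref{th:plateau}]
Since $S_n$ is non-decreasing, we may assume that $1<c<m$. Put
\[\rho:=\sqrt{m/c},\qquad\sigma:=\frac{\rho-1}{n\rho^2},\qquad D:=\lceil2\log_\rho c\rceil+1,\]
and divide $(0,\infty)$ into the cells $(\rho^{i-1},\rho^i]$ for $i\in\mathbb Z$. Let $\mu$ be atomless, and let $H=(\rho^{i-1},\rho^i]$ be a cell of largest measure. Every interval $(x/c,cx)$ meets at most $D$ cells. By Observation~\ref{obs:winners}, a tuple with more than one winner has two entries within a factor $c$ of each other, and so
\[P_c(\mu)\leq\frac1{n+1}+\binom{n+1}2D\,\mu(H).\]
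As $S_n(c)>1/(n+1)$, there is a constant $h\in(0,1)$ such that $\mu(H)\geq h$ whenever $P_c(\mu)$ is sufficiently close to $S_n(c)$. In that case $Q_\mu(h)\leq\rho^i$. Put $\delta:=\delta^*(h,1/\sigma)$. If also $P_c(\mu)>S_n(c)-\delta$, then Corollary~\ref{cor:scales} gives $\mu([0,\sigma\rho^i])\geq\delta$. Assume that $\mu$ satisfies both conditions.

Let $X_0,\dots,X_n$ be independent with law $\mu$. Obtain $X_j^*$ by rounding $X_j$ to one of the two endpoints of its cell, chosen uniformly and independently. Then $X_j/\rho\leq X_j^*\leq\rho X_j$. If $X_1+\cdots+X_n<cX_0$, it follows that
\[X_1^*+\cdots+X_n^*<\rho cX_0\leq\rho^2cX_0^*=mX_0^*.\]

Now consider the event that $X_0,\dots,X_m$ lie in $H$, that $X_0$ is rounded up, that $X_1,\dots,X_m$ are rounded down, and that the other $n-m$ variables are at most $\sigma\rho^i$. It has probability at least $(h/2)^{m+1}\delta^{n-m}$. On this event,
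\[X_1+\cdots+X_n>m\rho^{i-1}=c\rho^{i+1}>cX_0,\]
whereas
\[X_1^*+\cdots+X_n^*\leq m\rho^{i-1}+n\sigma\rho^{i+1}=(m+\rho-1)\rho^{i-1}<m\rho^i=mX_0^*.\]
Therefore $S_n(m)\geq P_c(\mu)+(h/2)^{m+1}\delta^{n-m}$. The last term does not depend on $\mu$, so the theorem follows on letting $P_c(\mu)$ tend to $S_n(c)$.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

We have shown that some auxiliary information, such as the ratio cutoffs of~\cite{ZaytsevBellec}, is necessary for an exact flag algebra solution of the Beat the Average game. Our results concern certificates built from the inequalities \eqref{eq:square} alone. They say nothing about arguments that add constraints valid only for near-optimal laws, such as those used in~\cite{ZaytsevBellec} for several plateaus of $S_2$.

The gap given by our proof of Theorem~\ref{th:gap} is extremely small, and we have no reason to think that it is of the right order.

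\begin{prob}
For the plain family with $n=3$ and $c=2$, determine the rate at which $U_N$ tends to $C$.
\end{prob}

Corollary~\ref{cor:scales} shows that near-optimal laws occupy many scales, but not that these scales can be moved arbitrarily far apart. A positive answer to the next problem would extend Theorem~\ref{th:four} to all non-trivial parameters, with $n+1$ points in place of four.

\begin{prob}
Is every pair $(n,c)$ with $1<c<n$ recursive?
\end{prob}

Finally, consider the coefficient $2-\varepsilon$. The set $\{1-3^{-k}:1\leq k\leq K\}$ from Section~\ref{sec:four} remains useful only for $K$ up to the order of $\log(1/\varepsilon)$, and ties between sample points then cost an amount of order $1/K$. This suggests a quantitative form of Theorem~\ref{th:plateau}.

\begin{conj}
As $\varepsilon$ decreases to zero, $S_3(2)-S_3(2-\varepsilon)=\Theta\bigl(1/\log(1/\varepsilon)\bigr)$.
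\end{conj}

\begin{thebibliography}{9}

\bibitem{BellecFritz}
P.~C. Bellec and T.~Fritz.
\newblock Optimizing over iid distributions and the Beat the Average game.
\newblock arXiv:2412.15179.

\bibitem{BRST20}
G.~Blekherman, A.~Raymond, M.~Singh, and R.~R. Thomas.
\newblock Simple graph density inequalities with no sum of squares proofs.
\newblock {\em Combinatorica}, 40:455--471, 2020.

\bibitem{GGTW}
B.~Georgiev, J.~G\'omez-Serrano, T.~Tao, and A.~Z. Wagner.
\newblock Mathematical exploration and discovery at scale.
\newblock arXiv:2511.02864.

\bibitem{HatamiNorine11}
H.~Hatami and S.~Norine.
\newblock Undecidability of linear inequalities in graph homomorphism densities.
\newblock {\em J. Amer. Math. Soc.}, 24(2):547--565, 2011.

\bibitem{Razborov07}
A.~A. Razborov.
\newblock Flag algebras.
\newblock {\em J. Symbolic Logic}, 72(4):1239--1282, 2007.

\bibitem{Tomar}
Tomar.
\newblock Nine-point upper bound for the Beat the Average game, and the question in Section~7 of that work, both as reported in~\cite[Section~1]{ZaytsevBellec}.

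\bibitem{VandenbergheBoyd96}
L.~Vandenberghe and S.~Boyd.
\newblock Semidefinite programming.
\newblock {\em SIAM Rev.}, 38(1):49--95, 1996.

\bibitem{ZaytsevBellec}
A.~Zaytsev and P.~C. Bellec.
\newblock Flag algebras and the exact largest probability of a linear inequality between iid random variables.
\newblock arXiv:2611.29223, 2026.

\end{thebibliography}

\end{document}
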